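# The Two Laws of Thermodynamics Are the Only Constraints on Self-Consistent Quantum Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bóna's non-linear quantum mechanics, in the form given to it by Bru and de Siqueira Pedra, attaches to a classical Hamiltonian a flow on quantum states. We solve the inverse problem for translation-invariant states of quantum spins on $\mathbb Z^d$. Prescribe a continuous energy function and a continuous evolution of a compact set of ergodic states over a bounded time interval. This pair is a uniform limit of time-independent Hamiltonians and their flows if and only if the evolution conserves the energy and never takes the mean entropy below its initial value. No reservoir, ancilla or randomness is used. If the energy is affine, finite-range interactions suffice. We also determine which states can be approached from an arbitrary, possibly non-ergodic, state. The answer is the increasing convex order on the distribution of entropy over ergodic components, and homogeneous pair interactions already attain it. The main new tool is a Rokhlin lemma for quantum spins with commuting local towers.

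**Contents.** 1. Introduction. 2. Classical View on Quantum Spin Lattices. 3. Thermodynamics as the Closure of Hamiltonian Dynamics. 4. Rokhlin Towers for Quantum Spins. 5. Technical Proofs.

## 1 Introduction

> *Die Energie der Welt ist constant. Die Entropie der Welt strebt einem Maximum zu.*
>
> Clausius, 1865

Hepp and Lieb [HL] found in 1973 that macroscopic observables of mean-field quantum systems obey classical Hamiltonian equations. Bóna [Bo] built on this phenomenon a general non-linear quantum mechanics. Bru and de Siqueira Pedra [BP] recast it for arbitrary unital $C^*$-algebras, with the flow obtained from a self-consistency equation. In [BP1, BP2] they proved that such flows govern infinite lattice systems with short-range and mean-field interactions.

These works go from a quantum model to its classical dynamics. They leave open the converse question: *which macroscopic evolutions can emerge in this way?*

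Two obstructions are known. Energy is conserved. Mean entropy is conserved as well [LR, JPS], and it is upper semicontinuous, so it can only increase in a limit. These facts underlie recent work on approach to equilibrium [JPT] and on the second law in closed systems [CYHS]. We prove that there is no third obstruction.

The closest results on sufficiency belong to the resource theory of thermodynamics, whose model is the entropy principle of Lieb and Yngvason [LY]. Tajima and Wakakuwa [TW] characterize adiabatic accessibility by entropy, using unital channels. Faist, Sagawa and their collaborators [F+, S+] characterize the conversion of ergodic states by thermal operations, and also treat reversibility for finite mixtures. These theorems convert one given state into another by a global operation on a large finite system. Here a single autonomous, homogeneous Hamiltonian of the closed infinite system has to follow whole trajectories, for a continuum of initial states at once.

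The situation is very different in finite dimension. On a closed symplectic manifold, uniform limits of Hamiltonians and of their flows determine each other up to constants [OM, V].

Our construction has three layers:

- *Blocks.* Inside a large cube, a finite Hamiltonian reads the macroscopic state and moves the typical subspace along the prescribed trajectory. Typical subspaces go back to Shannon and, for quantum lattices, to [BKSS]. The clock is that of Peres [Pe].
- *Towers.* A translation-invariant Hamiltonian cannot refer to a grid of cubes, so the state itself has to supply one. This is the role of Rokhlin towers [KW] and markers [KS] in ergodic theory. The shift of a spin chain has a non-commutative Rokhlin property [BKRS]. We need something different: local projections that commute exactly with each other and with everything done inside the cubes.
- *Self-consistency.* A non-linear term, which vanishes along the prescribed trajectories, restores the given energy function on all other states.

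**Main results and structure of the paper.**

- Theorem 3.3 identifies the closure of the set of pairs (Hamiltonian, flow) with the set of evolutions obeying the two laws of thermodynamics.
- Theorem 3.7 determines the orbit closure of every translation-invariant state, and shows that pair interactions exhaust it.
- Proposition 4.5 is the Rokhlin lemma on which both theorems rest.

Section 2 fixes the setting and Section 3 proves the main theorems from the results of Sections 4 and 5.

**Notation 1.1.** (i) $\Lambda_n=\{0,\dots,n-1\}^d$, and $\mathbf e_1,\dots,\mathbf e_d$ is the standard basis of $\mathbb Z^d$. Intervals consist of integers unless they describe times or are called real. (ii) For $x\in\mathbb Z^d$, $A_x$ is the translate of the operator $A$. Subscripts $i,j,k$ are indices. (iii) An *observable* is a self-adjoint local operator. (iv) $\|A\|_\rho=\rho(A^*A)^{1/2}$, and $\operatorname{tr}$ is the tracial state. (v) Automorphisms carry the topology of pointwise norm convergence.

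## 2 Classical View on Quantum Spin Lattices

### 2.1 State Space and Mean Entropy

Fix $d\ge1$ and $q\ge2$. For finite $X\subset\mathbb Z^d$ let $\mathcal U_X=\bigotimes_{x\in X}M_q(\mathbb C)$. The union of these algebras is $\mathcal U_{\rm loc}$, and its completion is $\mathcal U$.

Let $E$ be the set of translation-invariant states, with a metric $\mathsf d$ for the weak$^*$ topology. We use the following standard facts [BR].

The set $E$ is a Choquet simplex. Its extreme points, the *ergodic* states, form a dense set $\mathcal E(E)$, and $\mu_\rho$ denotes the ergodic decomposition of $\rho$. For an observable $A$ put
$$\bar A_k=k^{-d}\sum_{x\in\Lambda_k}A_x,\qquad v_k(\rho,A)=\|\bar A_k-\rho(A)\|_\rho .$$
For ergodic $\rho$, $v_k(\rho,A)\to0$. Since $v_j$ is continuous in $\rho$ and $v_k\le v_j+O(j/k)$,
$$\lim_{k\to\infty}\ \sup_{\rho\in K}v_k(\rho,A)=0\quad\text{for every compact }K\subseteq\mathcal E(E).\tag{2.1}$$

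The mean entropy is $s(\rho)=\lim_n n^{-d}S(\rho_{\Lambda_n})=\inf_n n^{-d}S(\rho_{\Lambda_n})$, where $S$ is the von Neumann entropy. It is affine and upper semicontinuous, and it commutes with taking barycenters. Its maximum $\log q$ is attained only at $\operatorname{tr}$.

Fix a basis of $\mathbb C^q$, indexed by *letters* $0,\dots,q-1$. Let $e_{ab}$ be the matrix units at the origin, and $p_a(x)=(e_{aa})_x$. Diagonal local operators are local functions of a configuration $z$ of letters. A state $\rho\in E$ defines a stationary law for $z$, which is ergodic if $\rho$ is. A *cylinder* is a projection that prescribes finitely many letters. A state has *full support* if it is positive on all cylinders.

### 2.2 Poisson Bracket and Self-Consistent Flows

Write $\hat A(\rho)=\rho(A)$ and $\delta_BA=i\sum_x[B_x,A]$. The translation-invariant counterpart of the Poisson bracket of [BP] is $\{\hat B,\hat A\}=\widehat{\delta_BA}$.

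Let $\mathbb E_r$ be the trace-preserving conditional expectation onto $\mathcal U_{[-r,r]^d}$, with $\mathbb E_{-1}=0$. Let $\mathcal U_\infty$ be the space on which all the norms
$$\|A\|_{(k)}=\sum_{r\ge0}(1+r)^k\|\mathbb E_rA-\mathbb E_{r-1}A\|$$
are finite. Counting overlapping supports gives, for local $C$,
$$\sum_x\|[B_x,A]\|\le{\rm const}\,\|B\|_{(d)}\|A\|_{(d)},\qquad\sum_{x,y}\|[C_y,[C_x,A]]\|\le{\rm const}_C\,\|A\|_{(2d)}.\tag{2.2}$$

Let $b$ be a continuous path of observables in a fixed $\mathcal U_X$. By Lieb–Robinson bounds [NSY], the equation $\partial_t\tau^b_{t,t'}=\tau^b_{t,t'}\delta_{b(t)}$, with $\tau^b_{t',t'}={\rm id}$, defines automorphisms that commute with translations. They map bounded subsets of $\mathcal U_\infty$ to bounded subsets, uniformly for bounded times and bounded $b$. For constant $b=B$ they form a group $\tau^B$, and $\mathcal U_{\rm loc}$ is a core for its generator.

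These automorphisms preserve ergodicity and mean entropy. For constant $b$ the latter is the theorem of Lanford and Robinson [LR]. The general case follows by piecewise constant approximation, applying upper semicontinuity in both time directions.

**Definition 2.1 (Hamiltonians and flows).** A *Hamiltonian* is a function $h=g(\hat B_1,\dots,\hat B_r)$ on $E$, with observables $B_j$ and smooth $g$. Put $\mathrm Dh(\rho)=\sum_j\partial_jg(\rho(B_1),\dots,\rho(B_r))B_j$. Its *flow* $\varpi^h_t(\rho)=\rho_t$ is the solution of the self-consistency equation
$$\rho_t=\rho\circ\tau^b_{t,0},\qquad b(t)=\mathrm Dh(\rho_t).$$

As in [BP] and [BP1, Theorem 6.5], the solution exists, is unique and is continuous in $(t,\rho)$. Indeed, Duhamel's formula and (2.2) bound $\|\tau^b_{t,0}B_j-\tau^{b'}_{t,0}B_j\|$ by a constant times $|\int_0^t\|b-b'\|\,|$, so Picard iteration applies.

The flow conserves $s$. It also conserves $h$, because $\rho(\delta_BB)=0$ for $\rho\in E$. For $h=\hat B$ it is the finite-range dynamics $\rho\mapsto\rho\circ\tau^B_t$. Non-linear $g$ describe mean-field interactions [BP2].

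## 3 Thermodynamics as the Closure of Hamiltonian Dynamics

### 3.1 The Two Laws

**Definition 3.1 (Macroscopic evolutions).** Let $K\subseteq\mathcal E(E)$ be compact and $T>0$. An *evolution on $K$* is a continuous map $F:[-T,T]\times K\to E$ with $F_0(\rho)=\rho$. It obeys the *first law* for a function $h$ if $h(F_t(\rho))=h(\rho)$ for all $t$ and $\rho$. It obeys the *second law* if $s(F_t(\rho))\ge s(\rho)$ for all $t$ and $\rho$.

An evolution need not be injective, solve an equation, or take ergodic values.

**Proposition 3.2 (Finite-range tracking).** *Let $F$ be an evolution on $K$ obeying the second law, let $h\in C(K;\mathbb R)$ and let $\varepsilon>0$. There is an observable $B$ such that, for all $\rho\in K$ and $|t|\le T$,*
$$\mathsf d(\rho\circ\tau^B_t,F_t(\rho))<\varepsilon,\qquad|\rho(B)-h(\rho)|<\varepsilon .$$

The proof is in Section 5.1. Our main result follows from it.

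**Theorem 3.3 (Closure of self-consistent dynamics).** *Let $F$ be an evolution on a compact set $K\subseteq\mathcal E(E)$, and let $h\in C(E;\mathbb R)$. The following are equivalent.*

*(i) There are time-independent Hamiltonians $h_j$ such that $h_j\to h$ uniformly on $E$ and $\varpi^{h_j}\to F$ uniformly on $[-T,T]\times K$.*

*(ii) $F$ obeys the first law for $h$ and the second law.*

*If $h$ is affine and (ii) holds, one can take $h_j=\hat B_j$ with observables $B_j$.*

**Proof.** The flow of $h_j$ conserves $h_j$ and $s$, and $s$ is upper semicontinuous. So (i) implies (ii).

Assume (ii) and fix $\varepsilon>0$. By the Stone–Weierstrass theorem there is a Hamiltonian $h_0$ with $\|h-h_0\|_\infty<\varepsilon$. Proposition 3.2 gives $B$ with $|\rho(B)-h(\rho)|<\varepsilon$ on $K$, such that $\rho_t=\rho\circ\tau^B_t$ is $\varepsilon$-close to $F_t(\rho)$. By uniform continuity we may also require $|h(\rho_t)-h(F_t(\rho))|<\varepsilon$. The first law and $\rho_t(B)=\rho(B)$ then give
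$$|(h_0-\hat B)(\rho_t)|<3\varepsilon,\qquad\rho\in K,\ |t|\le T .$$

Choose a smooth $\chi$ that vanishes on the real interval $[-3\varepsilon,3\varepsilon]$ and satisfies $|\chi(\xi)-\xi|\le4\varepsilon$ everywhere. Put
$$h'=\hat B+\chi\circ(h_0-\hat B).$$
Then $\|h'-h\|_\infty\le5\varepsilon$ and $\mathrm Dh'(\rho_t)=B$. By uniqueness, $\varpi^{h'}_t(\rho)=\rho_t$. This proves (i).

If $h$ is affine, the Hahn–Banach theorem lets us take $h_0=\hat A$ with $A$ an observable. Put $C=A-B$ and $B'=B+\chi(\bar C_k)$. Since $\|\chi(\bar C_k)-\bar C_k\|\le4\varepsilon$, we have $\|\hat B'-h\|_\infty\le5\varepsilon$ for every $k$. By Lemma 5.2, $\rho\circ\tau^{B'}_t\to\rho_t$ uniformly as $k\to\infty$. ∎

**Example 3.4 (Thermodynamics does not determine kinetics).** Let $h=\hat A$. Suppose that, for each $\rho\in K$, the state $\Gamma(\rho)$ of maximal entropy at energy $\rho(A)$ is unique. The maximal entropy is a concave, upper semicontinuous, hence continuous, function of the energy, so $\Gamma$ is continuous. Theorem 3.3 applies to
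$$F_t(\rho)=\lambda(t)\rho+(1-\lambda(t))\Gamma(\rho)$$
for every continuous $\lambda$ with $0\le\lambda\le1$ and $\lambda(0)=1$. Relaxation at any rate, complete freezing and repeated revivals are therefore all limits of finite-range dynamics whose free energy converges to that of $A$ at every temperature.

Similarly, take $h=0$ and let $K$ consist of the pure product states. Then every continuous flow on $\mathbb{CP}^{q-1}$ is such a limit, including flows with attractors.

**Remark 3.5.** (i) The $h_j$ can be taken polynomial: approximate $g$ in $C^1$ and use Gronwall's lemma.

(ii) $K$ cannot be replaced by all of $\mathcal E(E)$. A continuous map of $E$ that is a uniform limit of homeomorphisms on this dense set is surjective, and relaxation to $\operatorname{tr}$ is not.

(iii) The range and strength of the interactions depend on the accuracy. We claim no bound on them.

### 3.2 Reachable States and Casimir Functions

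The interactions above involve many spins. For the final state, time-dependent pair interactions are enough. Let $\mathbb G$ be the group generated by all $\tau^B_t$ with $B$ an observable supported on at most two sites.

**Proposition 3.6 (Pair interactions).** *Let $K$ be a compact set of ergodic states with full support. Let $\Phi:K\to E$ be continuous with $s\circ\Phi\ge s$. Then $\Phi$ is a uniform limit of maps $\rho\mapsto\rho\circ\theta$ with $\theta\in\mathbb G$.*

The proof is in Section 5.3. On a finite ring, translation-invariant nearest-neighbor interactions are not universal [KWC]. We do not know whether the range of the pairs can be bounded here.

For non-ergodic states, mean entropy is one of a family of monotone quantities:
$$S_c(\rho)=\int\max\{s(\omega)-c,0\}\,d\mu_\rho(\omega),\qquad c\in\mathbb R .$$

**Theorem 3.7 (Orbit closures).** *For $\rho,\sigma\in E$ the following are equivalent.*

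*(a) $\sigma$ lies in the closure of $\rho\circ\mathbb G$.*

*(b) $\sigma$ lies in the closure of the orbit of $\rho$ under the group generated by all self-consistent flows.*

*(c) $S_c(\sigma)\ge S_c(\rho)$ for all $c\in\mathbb R$.*

**Proof.** Clearly (a) implies (b).

Since $E$ is a simplex, $\lambda\omega\le\rho$ is equivalent to $\lambda\mu_\omega\le\mu_\rho$. Hence
$$S_c(\rho)=\max\{\lambda(s(\omega)-c):0\le\lambda\le1,\ \omega\in E,\ \lambda\omega\le\rho\},$$
and $S_c$ is upper semicontinuous. A flow moves each state by an automorphism that induces an affine, entropy-preserving homeomorphism of $E$. So flows conserve $S_c$, and (b) implies (c).

Assume (c), and let $O$ be the closure of $\rho\circ\mathbb G$. For a cylinder $w$, the function
$$N_w(\rho')=\mu_{\rho'}\{\omega:\omega(w)=0\}=\max\{\lambda:\lambda\omega\le\rho'\text{ for some }\omega\in E\text{ with }\omega(w)=0\}$$
is upper semicontinuous; it is understood to be $0$ if no such $\omega$ exists. By Lemma 5.6, the open set $\{N_w<1/j\}$ is dense in $O$. So is the open set $\{S_c<S_c(\rho)+1/j\}$, which contains the orbit.

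Apply Baire's theorem, with $c$ rational. It gives $\rho'\in O$ such that almost all ergodic components of $\rho'$ have full support, and $S_c(\rho')\le S_c(\sigma)$ for all $c$.

We now use Strassen's theorem [St]. If bounded real random variables satisfy $\mathbb E(\xi-c)_+\le\mathbb E(\xi'-c)_+$ for all $c$, they can be coupled so that $\mathbb E[\xi'\mid\xi]\ge\xi$. Lifting this coupling, we get random states $\omega\sim\mu_{\rho'}$ and $\omega'\sim\mu_\sigma$ with $\mathbb E[s(\omega')\mid\omega]\ge s(\omega)$. The conditional barycenter $\Phi(\omega)=\mathbb E[\omega'\mid\omega]$ satisfies
$$s\circ\Phi\ge s\ \text{ almost surely},\qquad\int\Phi\,d\mu_{\rho'}=\sigma .$$
By Lusin's theorem, Proposition 3.6 applies to $\Phi$ on compact sets of $\mu_{\rho'}$-measure arbitrarily close to one. Integrating gives $\sigma\in O$. ∎

For ergodic $\rho$, Jensen's inequality reduces (c) to $s(\sigma)\ge s(\rho)$. In general (c) is strictly stronger. For example, the equal mixture of $\operatorname{tr}$ and a pure product state cannot approach any ergodic state of the same mean entropy. The ergodic case gives the following.

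**Corollary 3.8 (Casimir functions).** *An upper semicontinuous function on $\mathcal E(E)$ that is invariant under $\mathbb G$ is a non-decreasing function of the mean entropy.*

## 4 Rokhlin Towers for Quantum Spins

### 4.1 Towers and Block States

Each local operator is given with a finite set $X$ that contains its support. For a box $\Gamma$ put
$$\langle A\rangle_\Gamma=|\Gamma|^{-1}\sum_{x:\,X+x\subseteq\Gamma}A_x .$$
A state $\omega$ on $\mathcal U_{\Lambda_n}$ is *subordinate* to $\rho\in E$ if $\omega(\langle C\rangle_{\Lambda_n})\le2\rho(C)$ for all local $C\ge0$.

**Definition 4.1 (Towers).** An *$n$-tower* is a diagonal local projection $f$ such that $ff_x$ commutes with $\mathcal U_{\Lambda_n}$ for all $x\in\mathbb Z^d$, and $ff_x=0$ for $0<|x|_\infty<n$. Its *coverage* in $\rho\in E$ is $n^d\rho(f)\le1$. Its *block state* is $\rho(f\,\cdot)/\rho(f)$ on $\mathcal U_{\Lambda_n}$.

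**Lemma 4.2 (Block dynamics).** *Let $f$ have coverage at least $1-\varepsilon\ge1/2$ in $\rho$, with block state $\omega$. Then $\omega$ is subordinate to $\rho$. For self-adjoint $H\in\mathcal U_{\Lambda_n}$ and local $A$ with $\|A\|\le1$,*
$$\big|\rho(\tau^{fH}_tA)-\omega(e^{itH}\langle A\rangle_{\Lambda_n}e^{-itH})\big|\le2\varepsilon+O(1/n),$$
*where the implied constant depends only on the set $X$ given with $A$.*

**Proof.** The operator $p=\sum_{x:X+x\subseteq\Lambda_n}f_{-x}$ is a projection that commutes with $\mathcal U_X$. It satisfies $\rho(p)\ge1-\varepsilon-O(1/n)$ and
$$\rho(pA)=n^d\rho(f)\,\omega(\langle A\rangle_{\Lambda_n}).$$
This gives subordination and the estimate at $t=0$.

By Definition 4.1, distinct translates of the algebra $f\,\mathcal U_{\Lambda_n}$ commute. Hence $\tau^{fH}_t(fA')=fe^{itH}A'e^{-itH}$ for $A'\in\mathcal U_{\Lambda_n}$. Now apply the case $t=0$ to $\rho\circ\tau^{fH}_t$. ∎

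### 4.2 Creation of Rare Patterns

Towers will be read off from a rare pattern. A small perturbation makes any given pattern occur in all states of a compact set.

**Lemma 4.3 (Creation of patterns).** *Let $K\subseteq\mathcal E(E)$ be compact and let $w\ne0$ be a local projection. Every neighborhood of the identity contains an automorphism $\theta=\tau^B_{-t}$, with $B$ an observable, such that $\rho(\theta w)>0$ for all $\rho\in K$.*

**Proof.** We may assume $w\neq1$ and $w\in\mathcal U_{\Lambda_j}$. For integers $k>11$ and $r\ge j$ put $\Delta=[-kr,kr]^d$ and $X=[-r,r]^d$. Define two projections in $\mathcal U_\Delta$:

- $P$ is the product of $1-w_x$ over a grid packing of $\Delta$ by translates of $\Lambda_j$.
- $Q$ prescribes the letter $0$ on $[-2r,2r]^d$ and the letter $1$ on the rest of $[-10r,10r]^d$. It also has as factors two translates of $w$, in the lowest and highest corners of $\Delta$.

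We have $\operatorname{tr}P\le(1-\operatorname{tr}w)^{\lfloor2kr/j\rfloor^d}$ and $\operatorname{tr}Q=q^{-(20r+1)^d}(\operatorname{tr}w)^2$. Fix $k$ so that $\operatorname{tr}P\le\operatorname{tr}Q$ for all large $r$. Choose $R\in\mathcal U_\Delta$ with $R^*R=P$ and $RR^*\le Q$, and put
$$B=|X|^{-1/2}(R+R^*),\qquad C=|X|^{-1/2}\sum_{x\in X}R_x .$$
All implied constants below are independent of $r$.

For $0<|x-y|_\infty\le8r$ we have $Q_xQ_y=0$, and so $R_x^*R_y=0$. The sum of the $R_x$ over any subset of a translate of $X$ therefore has norm at most $|X|^{1/2}$. In particular $\|C\|\le1$.

If $A$ is supported in a cube of side $O(r)$, the sites $x$ that contribute to $\delta_BA$ lie in $O(1)$ translates of $X$. Hence $\|\delta_BA\|=O(\|A\|)$, and $\delta_BA$ is again supported in a cube of side $O(r)$. It follows that $\|\delta_B^2C\|=O(1)$, and that $\|\tau^B_{-t}A-A\|=O(|t|\,\|A\|)$ for $A\in\mathcal U_X$.

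Let $\sigma\in E$ satisfy $\sigma(w)=0$, with GNS vector $\Omega$. Then $P_x\Omega=\Omega$ and $R_x^*\Omega=0$. If $|x-y|_\infty>8r$, one of the two corner factors of $Q_x$ is supported outside $\Delta+y$. This factor fixes $R_x\Omega$ and annihilates $R_y\Omega$. So the vectors $R_x\Omega$, $x\in\mathbb Z^d$, are orthonormal, and
$$\sigma(C)=0,\qquad\sigma(\delta_BC)=i|X|^{-1}\sum_{x\in X}\sum_y\langle R_y\Omega,R_x\Omega\rangle=i .$$
By Taylor's formula we can fix a small $t>0$ such that, for all large $r$, the automorphism $\tau^B_{-t}$ lies in the given neighborhood and $|\sigma(\tau^B_tC)|\ge t/2$ for all such $\sigma$.

Let $\Pi$ prescribe the letter $0$ on $X$ and the letter $1$ on $X+6r\mathbf e_1$. Then $\Pi C=C$. On the range of $\Pi$, the frequencies of $0$ in these two cubes differ by one. Thus, for $\rho\in K$,
$$|\rho(C)|\le\rho(\Pi)^{1/2}\le2v_{2r+1}(\rho,p_0(0)).$$
By (2.1), this is less than $t/2$ on all of $K$ when $r$ is large. So no state $\rho\circ\tau^B_{-t}$ with $\rho\in K$ vanishes on $w$. ∎

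### 4.3 Construction of Towers

Put $\ell=2d+1$ and consider the words
$$\mathsf u_k=11\,0^k\,\square\,0^k\,11,\qquad1\le k\le\ell,$$
where the *label* $\square$ stands for either $0$ or $1$. The *core* is the word $\mathsf u_1\,00\,\mathsf u_2\,00\cdots00\,\mathsf u_\ell$. It has odd length $2r_0+1$. The labels are needed only in Section 5.3.

Let $m\ge4r_0$. A site $x$ is a *marker* of $z$ if, in the *marker cube* $x+[-m,m]^d$, the configuration shows the core centered at $x$ along $\mathbf e_1$, and zeros elsewhere. Let $w$ be the indicator that $0$ is a marker.

**Lemma 4.4 (Rigidity of markers).** *(i) Distinct markers of one configuration have sup-distance greater than $m$.*

*(ii) Let $z,z'$ differ exactly at the site $y$. If $x$ is a marker of $z$, $x'$ is a marker of $z'$, and both marker cubes contain $y$, then $x=x'$.*

**Proof.** Let $x\ne x'$ be markers of any two configurations, and suppose that the cube of one meets the core of the other. We claim that the configurations differ at two sites at least. We may assume $x'_1\ge x_1$.

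If the cores overlap, take the left end of the first core and the right end of the second. If they are disjoint, take the right end of the first and the left end of the second. In both cases these are two distinct sites at which one marker requires $1$ and the other requires $0$. This proves the claim, and (i) follows.

In (ii), if $x\ne x'$, the claim shows that $y$ lies in neither core. Then $z_y=z'_y=0$, a contradiction. ∎

**Proposition 4.5 (Quantum Rokhlin lemma).** *Let $K\subseteq\mathcal E(E)$ be compact and $\varepsilon>0$. There are arbitrarily large $n$, an $n$-tower $f$, and a product $\theta$ of two finite-range evolutions, in any prescribed neighborhood of the identity, such that*
$$n^d\rho(\theta f)>1-\varepsilon,\qquad\rho\in K .$$
*If all states of $K$ have full support, one can take $\theta={\rm id}$.*

**Proof.** *Step 1: tiles.* The parameters are integers $L$ and $l$, together with $n=2lL$, $n'=n+4l$, $m\ge\max\{n',4r_0\}$ and $N\ge m$.

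For a marker $y$, let the *cell* $\mathcal C_y\subset\mathbb R^d$ consist of the points at Euclidean distance less than $N$ from $y$ that are strictly closer to $y$ than to any other marker. Cells are disjoint and convex. By Lemma 4.4, $\mathcal C_y$ contains the open ball of radius $m/2$ about $y$.

A *tile* of $y$ is a site $x\in y+n'\mathbb Z^d$ such that the real cube $x+[-2l,n+2l)^d$ lies in $\mathcal C_y$. Its *hole* is $x+\Lambda_n$. Its *corners* are the $2^d$ cubes $x+\prod_iI_i$, where each $I_i$ is $[-2l,0)$ or $[n,n+2l)$.

Call a cube *poor* if it contains no three consecutive letters $1$ along $\mathbf e_1$. A tile is *active* if none of its corners is poor. Let $f$ be the indicator that $0$ is an active tile. It is a local function.

*Step 2: $f$ is a tower.* Distinct tiles have sup-distance at least $n'$. An interval of length at least $n'$ that meets $[0,n)$ contains $[-2l,0)$ or $[n,n+2l)$. So a marker cube that meets a hole contains one of the corners of that tile, and this corner is poor. Hence the hole of an active tile meets no marker cube.

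Now change $z$ arbitrarily inside the hole of an active tile. The corners of this tile are unchanged, so no marker cube meets the hole before or after the change. The markers, the tiles and all corners are therefore unchanged. Thus every $ff_x$ is independent of the letters in $\Lambda_n$.

*Step 3: coverage.* Put $\beta=2\sqrt d\,n'/m$ and assume $\beta<1$. By convexity, the real cubes of the tiles of $y$ cover $y+(1-\beta)(\mathcal C_y-y)$. Up to a null set, the cells cover all points within distance $N$ of a marker.

Let $\pi_l(\rho)$ be the probability that $\Lambda_l$ is poor. An inactive tile contains at least $l^d$ poor cubes of side $l$ in its corners, so inactive tiles have density at most $l^{-d}\pi_l(\rho)$. Comparing expected volume fractions gives, for every $\rho\in E$,
$$n^d\rho(f)\ge\Big(\frac L{L+2}\Big)^d(1-\beta)^d\,\rho\big(\text{there is a marker within }N-\sqrt d\text{ of }0\big)-(2L)^d\pi_l(\rho).$$

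*Step 4: parameters.* First choose $L$ large. By Lemma 4.3, after a small perturbation the word $111$ has positive probability in every state of $K$. By ergodicity and Dini's theorem, $\pi_l\to0$ uniformly on the perturbed set. Fix $l$ large, and then $m$ with $\beta$ small.

Apply Lemma 4.3 again, now to $w$, with a perturbation so small that the bound on $\pi_l$ persists. Markers now exist almost surely in every perturbed state. By Dini's theorem, the probability in the last display tends to one uniformly as $N\to\infty$.

With full support, neither perturbation is needed. ∎

## 5 Technical Proofs

### 5.1 Autonomous Dynamics in One Block

Let $K,F,h$ be as in Proposition 3.2. Fix a finite set $\mathcal A$ of observables of norm at most one.

**Lemma 5.1 (Block Hamiltonian).** *For $\varepsilon\in(0,1)$ there are $n_0$ and $\zeta>0$ such that, for each $n\ge n_0$, some self-adjoint $H\in\mathcal U_{\Lambda_n}$ has the following property. Let $\rho\in K$, and let $\omega$ be subordinate to some $\rho'\in E$ with $\mathsf d(\rho,\rho')<\zeta$. Then, for all $A\in\mathcal A$ and $|t|\le T$,*
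$$\big|\omega(e^{itH}\langle A\rangle_{\Lambda_n}e^{-itH})-F_t(\rho)(A)\big|\le\varepsilon,\qquad|n^{-d}\omega(H)-h(\rho)|\le\varepsilon .$$

**Proof.** Put $\kappa=\varepsilon/10$. We write $o(1)$ for quantities that tend to zero as $n\to\infty$ and $\zeta\to0$, uniformly in $\rho,\rho',\omega,t$.

*Step 1: concentration.* Let $\Gamma\subseteq\Lambda_n$ be a box whose sides are at least a fixed fraction of $n$. Let $C$ be an observable and $Y=\bar C_k-\rho(C)$. Then $\langle C\rangle_\Gamma-\rho(C)$ differs from $\langle Y\rangle_\Gamma$ by $O(k/n)$ in norm. The Cauchy–Schwarz inequality and subordination give
$$\|\langle Y\rangle_\Gamma\|_\omega^2\le\omega(\langle Y^2\rangle_\Gamma)\le2n^d|\Gamma|^{-1}\rho'(Y^2).$$
As $\zeta\to0$, $\rho'(Y^2)\to v_k(\rho,C)^2$ uniformly. Since $k$ is arbitrary, (2.1) yields
$$\|\langle C\rangle_\Gamma-\rho(C)\|_\omega=o(1).\tag{5.1}$$

*Step 2: a finite cover.* For $\sigma\in K$ with $\sigma\ne\operatorname{tr}$, put
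$$\sigma^t=(1-\kappa)F_t(\sigma)+\kappa\operatorname{tr},\qquad\gamma=\kappa(\log q-s(\sigma))/5>0 .$$
The second law gives $s(\sigma^t)\ge s(\sigma)+5\gamma$. Choose $k$ and an invertible density matrix $D$ on $\Lambda_k$ such that $G=-k^{-d}\log D$ satisfies $\sigma(G)<s(\sigma)+\gamma$.

Let $O_\sigma$ be an open neighborhood of $\sigma$ in $K$ on which, for all $t$ and $A\in\mathcal A$,
$$\rho(G)<s(\sigma)+\gamma,\qquad|F_t(\rho)(A)-F_t(\sigma)(A)|<\kappa,\qquad|h(\rho)-h(\sigma)|<\kappa .$$
For $\sigma=\operatorname{tr}$ omit the first condition. In that case the second law forces $F_t(\sigma)=\operatorname{tr}$.

Take a finite subcover $(O_i)$, with centers $\sigma_i$ and data $\gamma_i,G_i$. By Lebesgue's covering lemma there are observables $C_1,\dots,C_r$, a number $\zeta_0>0$ and a map $\iota$ on $\mathbb R^r$ such that $\rho\in O_{\iota(\xi)}$ whenever $\rho\in K$ and $\max_j|\xi_j-\rho(C_j)|<\zeta_0$.

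Cut $\Lambda_n$ into $r$ slabs $\Gamma_j$ of width $\lfloor\kappa n/r\rfloor$ and a remaining box $\Gamma$. The operators $\langle C_j\rangle_{\Gamma_j}$ commute with each other and with $\mathcal U_\Gamma$. Let $M_i$ be their joint spectral projection for $\iota^{-1}(i)$. By (5.1),
$$\sum_{i:\,\rho\notin O_i}\omega(M_i)=o(1).\tag{5.2}$$

In Steps 3–5 we fix $i$ with $\sigma=\sigma_i\ne\operatorname{tr}$ and drop the index.

*Step 3: the input subspace.* Let $P$ be the spectral projection of $\langle G\rangle_\Gamma$ for values at most $s(\sigma)+2\gamma$. By (5.1), $\omega(1-P)=o(1)$ when $\rho\in O_i$.

The operator $|\Gamma|\langle G\rangle_\Gamma$ is the average, over the $k^d$ cosets of $k\mathbb Z^d$, of sums of translates of $-\log D$ with disjoint supports. For each such sum $Y$, the trace of $e^{-Y}$ on the Hilbert space of $\Gamma$ is $e^{O(n^{d-1})}$. Since $\log\operatorname{Tr}\exp$ is convex, the same upper bound holds for the average. For large $n$ it follows that, as an operator on the Hilbert space of $\Gamma$,
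$$\operatorname{rank}P\le e^{|\Gamma|(s(\sigma)+3\gamma)}.\tag{5.3}$$

*Step 4: output subspaces.* Fix $t$. For large $n$ there is a subspace $\mathcal Q^t$ of the Hilbert space of $\Gamma$ such that
$$\dim\mathcal Q^t\ge e^{|\Gamma|(s(\sigma)+4\gamma)},\qquad|\langle\psi,\langle A\rangle_\Gamma\psi\rangle-\sigma^t(A)|\le\kappa\tag{5.4}$$
for all unit vectors $\psi\in\mathcal Q^t$ and all $A\in\mathcal A$.

To construct it, pack $\Gamma$ with $J$ cubes of a large fixed side $l$, and fix a vector on the remaining sites. Diagonalize $\sigma^t_{\Lambda_l}$. Take the span of the products of eigenvectors in which an eigenvector of eigenvalue $\lambda$ occurs a prescribed number $J\lambda+O(1)$ of times. By Stirling's formula the dimension is $\exp(JS(\sigma^t_{\Lambda_l})-o(J))$, and $S(\sigma^t_{\Lambda_l})\ge l^ds(\sigma^t)$.

Two distinct products of this kind differ in at least two cubes. So the average over the cubes of $\langle A\rangle_{\rm cube}$ compresses to a scalar on $\mathcal Q^t$, equal to $\sigma^t(A)+O(1/l)+o(1)$. This average differs from $\langle A\rangle_\Gamma$ by $O(1/l)+o(1)$ in norm. This proves (5.4).

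*Step 5: the clock.* Extend $\sigma^t$ to the circle $\mathbb R/4T\mathbb Z$ by reflection at $\pm T$. Put $t_j=4Tj/N$ for $0\le j<N$. Let $\mathsf L$ act on $\mathbb C^N$ with eigenvalues $\pi k/(2T)$, $0\le k<N$, in the Fourier basis. Then
$$c_j(t)=\langle j|e^{-it\mathsf L}|0\rangle=\frac1N\sum_{k=0}^{N-1}e^{i\pi k(t_j-t)/(2T)} .$$
We have $\sum_j|c_j(t)|^2=1$ and $|c_j(t)|\le1/\big(N|\sin(\pi(t_j-t)/4T)|\big)$. We can therefore fix $N$, independently of $n$, such that
$$\Big|\sum_j|c_j(t)|^2\sigma^{t_j}(A)-\sigma^t(A)\Big|\le\kappa\quad\text{for all }t\text{ and }A\in\mathcal A.\tag{5.5}$$

Put $V_0=P$. For $j=1,\dots,N-1$ choose $V_j\in\mathcal U_\Gamma$ with $V_j^*V_j=P$ and range in $\mathcal Q^{t_j}$. We require this range to be orthogonal to the ranges of $V_{j'}$ and of $\langle A\rangle_\Gamma V_{j'}$, for all $j'<j$ and $A\in\mathcal A$. These conditions exclude at most $N(1+|\mathcal A|)\operatorname{rank}P$ dimensions. By (5.3) and (5.4), they can be met for large $n$.

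Let $W=\sum_{j,j'}\mathsf L_{jj'}V_jV_{j'}^*$. Its norm is bounded independently of $n$, and $e^{-itW}P=\sum_jc_j(t)V_j$. By the orthogonality conditions,
$$Pe^{itW}\langle A\rangle_\Gamma e^{-itW}P=\sum_j|c_j(t)|^2\,V_j^*\langle A\rangle_\Gamma V_j.\tag{5.6}$$

*Step 6: conclusion.* Put $W_i=0$ if $\sigma_i=\operatorname{tr}$, and define
$$H=\sum_iM_i\big(W_i+n^dh(\sigma_i)\big).$$
The energy estimate follows from (5.2).

Let $\rho\in O_i$ with $\sigma_i\neq\operatorname{tr}$. Each number $\omega(M_iV_j^*\langle A\rangle_\Gamma V_j)$ is within $3\kappa\,\omega(M_i)+o(1)$ of $\omega(M_i)\sigma_i^{t_j}(A)$. For $j\ge1$ this is (5.4), and for $j=0$ it follows from (5.1). Together with (5.5), (5.6) and $\omega(1-P_i)=o(1)$, this gives
$$\big|\omega(M_ie^{itW_i}\langle A\rangle_\Gamma e^{-itW_i})-\omega(M_i)F_t(\rho)(A)\big|\le7\kappa\,\omega(M_i)+o(1).$$
If $\sigma_i=\operatorname{tr}$, the same bound follows directly from (5.1). Sum over $i$, using (5.2) and $\|\langle A\rangle_{\Lambda_n}-\langle A\rangle_\Gamma\|\le2\kappa+o(1)$. The total error is at most $9\kappa+o(1)$. ∎

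**Proof of Proposition 3.2.** It suffices to obtain errors $O(\varepsilon)$ in the energy and on an arbitrary finite set $\mathcal A$ as above. Take $n_0$ and $\zeta$ from Lemma 5.1. Proposition 4.5 gives a large $n$, an $n$-tower $f$ and an automorphism $\theta$ with these properties:

- $\|\theta A-A\|<\varepsilon$ for $A\in\mathcal A$;
- for $\rho\in K$, the state $\rho'=\rho\circ\theta$ satisfies $\mathsf d(\rho,\rho')<\zeta$ and has coverage greater than $1-\varepsilon$.

Lemmas 4.2 and 5.1 give
$$\rho'(\tau^{fH}_tA)=F_t(\rho)(A)+O(\varepsilon),\qquad\rho'(fH)=h(\rho)+O(\varepsilon).\tag{5.7}$$

Put $B'=\theta(fH)\in\mathcal U_\infty$ and $\tau'_t=\theta\tau^{fH}_t\theta^{-1}$. The generator of $\tau'$ acts on $\mathcal U_\infty$ as $\delta_{B'}$. By (5.7), $\rho(\tau'_tA)=F_t(\rho)(A)+O(\varepsilon)$ and $\rho(B')=h(\rho)+O(\varepsilon)$.

Finally let $B=\mathbb E_rB'$. Then
$$\tau^B_tA-\tau'_tA=\int_0^t\tau^B_{t'}\,\delta_{B-B'}\,\tau'_{t-t'}A\,dt' ,$$
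which tends to zero uniformly as $r\to\infty$, by (2.2). ∎

### 5.2 Finite-Range Replacement of the Mean Field

The next proof is a fluctuation estimate of the kind used for mean-field limits by Pickl [Pi].

**Lemma 5.2 (Kac approximation).** *Let $B,C$ be observables, let $K\subseteq\mathcal E(E)$ be compact, and put $\rho_t=\rho\circ\tau^B_t$. Let $\chi$ be smooth and real, with $\chi'(\rho_t(C))=0$ for all $\rho\in K$ and $|t|\le T$. With $V=\chi(\bar C_k)$, we have $\rho\circ\tau^{B+V}_t\to\rho_t$ as $k\to\infty$, uniformly on $[-T,T]\times K$.*

**Proof.** We may assume that $\chi$ has compact support and that $t\ge0$. Expanding $e^{i\xi M}Ye^{-i\xi M}$ to first order and integrating against the Fourier transform of $\chi$ gives, for self-adjoint $M$,
$$\|[\chi(M),Y]-[M,Y]\chi'(M)\|\le{\rm const}\,\|[M,[M,Y]]\| .$$
Apply this to the translates of $\bar C_k$ and sum. By (2.2), for $\sigma\in E$ and $Y$ in a bounded subset of $\mathcal U_\infty$,
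$$\|\delta_VY\|_\sigma\le{\rm const}\,\big(\|\chi'(\bar C_k)\|_\sigma+k^{-d}\big).$$

Let $\sigma_t=\rho\circ\tau^{B+V}_t$ and $\alpha(t)=\|\bar C_k-\rho_t(C)\|_{\sigma_t}$. The hypothesis gives $\|\chi'(\bar C_k)\|_{\sigma_t}\le\|\chi''\|_\infty\alpha(t)$. Duhamel's formula then yields, for local $A$,
$$\|\tau^{B+V}_tA-\tau^B_tA\|_\rho\le{\rm const}_A\int_0^t\big(\alpha(t')+k^{-d}\big)\,dt'.\tag{5.8}$$
The same bound holds for the translates of $A$, and hence for their averages. Taking $A=C$ gives
$$\alpha(t)\le v_k(\rho_t,C)+{\rm const}\int_0^t\big(\alpha(t')+k^{-d}\big)\,dt' .$$
The states $\rho_t$ form a compact set of ergodic states. By (2.1) and Gronwall's lemma, $\alpha\to0$ uniformly. Now use (5.8). ∎

### 5.3 Pair Interactions

Let $\mathcal G$ be the smallest complex subspace of $\mathcal U_{\rm loc}$ that contains all operators supported on at most two sites and is closed under $(A,B)\mapsto\delta_AB$. It is translation invariant. Note that $[\delta_A,\delta_B]=\delta_{\delta_AB}$.

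**Lemma 5.3 (Product formulas).** *If $B\in\mathcal G$ is self-adjoint, then every $\tau^B_t$ lies in the closure of $\mathbb G$.*

**Proof.** Chernoff's theorem [EN, Section III.5] states the following. If contractions $U(t)$ satisfy $U(0)={\rm id}$, and $U'(0)$ agrees on a core with the generator $\delta$ of a contraction semigroup, then $U(t/j)^j\to e^{t\delta}$ strongly.

Apply it on $\mathcal U_{\rm loc}$ to $\tau^A_t\tau^B_t$ and to $\tau^A_{\sqrt t}\tau^B_{\sqrt t}\tau^A_{-\sqrt t}\tau^B_{-\sqrt t}$. The observables with the stated property therefore form a real vector space closed under $(A,B)\mapsto\delta_AB$. ∎

Fix letters $a\ne b$, and let $z^a$ denote $z$ with the letter $a$ at the origin. For diagonal local $D$ put $\nabla D(z)=\sum_x\big(D_x(z^a)-D_x(z^b)\big)$. If $\phi$ is a local function independent of $z_0$, then
$$\delta_D(\phi e_{ab})=i(\nabla D)\,\phi e_{ab}.\tag{5.9}$$
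Let $\mathcal M_{ab}$ be the unital algebra generated by the $\nabla D$ with diagonal $D\in\mathcal G$. By (5.9),
$$\mathcal M_{ab}\,e_{ab}\,C_v\subseteq\mathcal G\quad\text{for diagonal one-site }C\text{ and }v\ne0.\tag{5.10}$$

For such $C$ and $u\neq0$ we have $\nabla(CC_u)=(C(a)-C(b))(C_u+C_{-u})$. The $C$ with $C(a)\ne C(b)$ span all diagonal matrices. Hence, for every letter $a'$,
$$p_{a'}(u)+p_{a'}(-u)\in\mathcal M_{ab},\qquad p_{a'}(u)p_{a'}(-u)\in\mathcal M_{ab}.\tag{5.11}$$

A *$k$-label* of $z$ is the central site of an occurrence of $\mathsf u_k$ along $\mathbf e_1$. No $k$-label lies inside another occurrence of $\mathsf u_k$: for a shift $1\le j\le k+2$, the left block $11$ of one word would meet a zero of the other. So flipping a $k$-label between $0$ and $1$ does not change the set of $k$-labels. A local function is *$k$-frozen* if it is invariant under all such flips.

Let $\mathsf X,\mathsf Y,\mathsf Z$ be the Pauli matrices on the letters $0,1$ at the origin. For $A$ in their span, let $\tilde A$ be $A$ times the indicator that the origin is a $k$-label. Such operators commute when centered at distinct sites, and they commute with frozen functions.

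**Lemma 5.4 (Frozen controls).** *Let $g$ be $k$-frozen.*

*(i) $g\tilde A\in\mathcal G$ for all $A$ in the span of the Pauli matrices.*

*(ii) If $g$ is a projection, $v\neq0$ and $gg_v=0$, then $g\tilde{\mathsf Z}C_v\in\mathcal G$ for every diagonal one-site $C$.*

**Proof.** The word $\mathsf u_k$ is symmetric. So (5.10) and (5.11) give $\tilde{\mathsf X}C_v,\tilde{\mathsf Y}C_v\in\mathcal G$ for $v\neq0$. In particular all $\tilde A$ lie in $\mathcal G$, and their derivations rotate all labels simultaneously.

The element $\delta_{\tilde{\mathsf X}}(\tilde{\mathsf X}\mathsf Z_v)$ is a non-zero multiple of $\tilde{\mathsf X}\tilde{\mathsf Y}_v$. Rotating it gives $\tilde{\mathsf X}\tilde{\mathsf Z}_v\in\mathcal G$.

Consequently $g\tilde{\mathsf X}\in\mathcal G$ for $g=\mathsf Z_v-\tilde{\mathsf Z}_v$, and for $g=p_{a'}(v)$ with $a'\ge2$; for $v=0$ these products vanish. By rotation, these $g$ satisfy (i). Together they determine the configuration with its $k$-labels erased, so they generate the unital algebra of frozen functions. The frozen functions satisfying (i) form an algebra, because $\delta_{g\tilde A}(g'\tilde A')=igg'[\tilde A,\tilde A']$. This proves (i).

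For (ii), write $C_v$ as a frozen function plus a multiple of $\tilde{\mathsf Z}_v$. Since $gg_v=0$, the element $\delta_{g\tilde{\mathsf X}}\delta_{g\tilde{\mathsf Z}}(\tilde{\mathsf X}\tilde{\mathsf Z}_v)$ is a non-zero multiple of $g\tilde{\mathsf Z}\tilde{\mathsf Z}_v$. ∎

**Proposition 5.5 (Tower gates from pair interactions).** *Let $f$ be the tower constructed in Proposition 4.5, with $n\ge3$. Then $fH\in\mathcal G$ for every traceless $H\in\mathcal U_{\Lambda_n}$.*

**Proof.** Suppose that a $k$-label lies in a marker cube. One half of its word then lies in that cube and contains $11$, so it meets the core. The whole word therefore lies in the cube. The gaps between consecutive blocks $11$ of the core have lengths $2$ or $2k'+1$, so this label is the $k$-th label of the core.

It follows that flipping a $k$-label changes neither the markers nor their other labels. It does not change the occurrences of $111$ either.

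*Step 1: detecting marker cubes.* Let $\phi$ be a function of mean zero of the $\ell$ labels of the core at the origin. Expanding $\phi$ in products of $\mathsf Z$'s and using Lemma 5.4(i), we get $w\phi\in\mathcal G$.

We have $\nabla(w\phi)=\nu(\phi)$ for a signed measure $\nu$ on $\{0,1\}^\ell$. It counts the label strings of the markers of $z^a$ whose cubes contain the origin, minus those of $z^b$. By Lemma 4.4(i), $\nu$ has at most $2^{d+1}<2^\ell$ atoms. So it annihilates all $\phi$ of mean zero only if $\nu=0$.

By Lemma 4.4(ii), if both $z^a$ and $z^b$ contribute, they contribute one and the same marker. The origin is then one of its labels, and the two strings differ. Thus $\nu=0$ exactly when the origin lies in no marker cube of $z^a$ or $z^b$. The indicator $\phi_0$ of this event belongs to $\mathcal M_{ab}$.

*Step 2: one-site operators.* Fix $y\in\Lambda_n$ and $o\in n'\mathbb Z^d$ with $o+\Lambda_n$ disjoint from $[-m,m]^d$. Let $g'$ be the indicator that $0$ is a marker and $o$ is one of its tiles. Let $g\le g'$ require in addition that this tile is active. Both functions are $1$-frozen.

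Let $u$ be the position of the first label in the core, and put $v=o+y-u\neq0$. A label lies in the cell of its own marker, so $g'g'_v=0$. Lemma 5.4(ii) shows that
$$D'=g'\,\mathsf Z_u\,p_a(o+y),\qquad D=g\,\mathsf Z_u\,p_a(o+y)$$
belong to $\mathcal G$.

Where $\phi_0=1$, the configurations $z^a$ and $z^b$ have the same markers with the same labels, so $(\nabla D')^2=g'_{-o-y}$. Where this also equals one, the origin lies in a hole and hence in no corner, so $(\nabla D)^2=g_{-o-y}$. Holes of active tiles meet no marker cube. Therefore
$$g_{-o-y}=\phi_0\,(\nabla D')^2(\nabla D)^2\in\mathcal M_{ab}.$$
Summing over $o$ gives $f_{-y}\in\mathcal M_{ab}$. By (5.10) and translation invariance, $f(e_{ab})_y\in\mathcal G$. Taking commutators, $fA_y\in\mathcal G$ for every traceless one-site $A$.

*Step 3: the whole hole.* Let $y$ and $y'=y+\mathbf e_i$ lie in $\Lambda_n$. The element $\delta_{\mathsf Z\mathsf Z_{\mathbf e_i}}(f\mathsf X_y)$ is a non-zero multiple of $f\mathsf Y_y(\mathsf Z_{y+\mathbf e_i}+\mathsf Z_{y-\mathbf e_i})$. Applying $\delta_{f\mathsf X_{y'}}$ gives a non-zero multiple of $f\mathsf Y_y\mathsf Y_{y'}$, since $ff_x=0$ for $0<|x|_\infty\le2$.

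Now act with the one-site operators of Step 2. By irreducibility, $fA_yA'_{y'}\in\mathcal G$ for all traceless $A,A'$. The traceless operators on the edges of a connected graph generate the whole special linear Lie algebra, and $\delta_{fH}(fH')=if[H,H']$. This finishes the proof. ∎

**Proof of Proposition 3.6.** Follow the proof of Proposition 3.2 with $T=1$ and $F_t(\rho)=(1-|t|)\rho+|t|\Phi(\rho)$. By full support we can take $\theta={\rm id}$. The first estimate in (5.7) remains valid when $H$ is replaced by its traceless part. Then $\tau^{fH}_1$ lies in the closure of $\mathbb G$, by Proposition 5.5 and Lemma 5.3. ∎

**Lemma 5.6 (Full support from pair interactions).** *Let $\rho\in E$, let $w$ be a cylinder and let $\varepsilon>0$. Every neighborhood of the identity contains some $\theta\in\mathbb G$ with $\mu_\rho\{\omega:\omega(\theta w)=0\}<\varepsilon$.*

**Proof.** Let $\mathcal B$ be the span of the operators $A$ and $AA_u$, with $A$ a one-site observable and $u\neq0$. For ergodic $\omega$ define
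$$\mathcal N=\{A\in\mathcal U_{\rm loc}:\|\delta_{B_1}\cdots\delta_{B_k}A\|_\omega=0\text{ for all }k\ge0\text{ and }B_i\in\mathcal B\}.$$
By the Leibniz rule, $\mathcal N$ is a left ideal. It is invariant under the $\delta_B$ with $B\in\mathcal B$, under their commutators, and under homogeneous rotations of the basis. Steps 1–3 show that it contains no cylinder.

*Step 1: we may assume that $z$ almost surely has no period.* Suppose that $z$ has a period $v\ne0$ with positive probability, hence almost surely. Then $\|p_a(x)-p_a(x+jv)\|_\omega=0$ for all $j$. Letting $j\to\infty$ gives $\omega([p_a(x),A])=0$ for all local $A$. So the local density matrices of $\omega$ are diagonal. In the Fourier basis the letters are then independent and uniform, and we work in that basis instead.

*Step 2: symmetric data separate sites.* We claim that almost surely, for all $x\ne x'$, the unordered pairs $\{z_{x+u},z_{x-u}\}$ and $\{z_{x'+u},z_{x'-u}\}$ differ for infinitely many $u$.

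Put $v=x'-x$ and $\Delta(y)=|z_y\rangle-|z_{y+v}\rangle$. If the claim fails, then $\Delta(x+u)=-\Delta(x-u)$ for all but finitely many $u$. By Poincaré recurrence, with positive probability the same also holds about $x+jv$, for some $j\ge1$. Then $\Delta$ has period $2jv$ outside a finite set. A stationary random set is almost surely empty or infinite, so $\Delta$ is periodic.

Hence $|z_y\rangle-|z_{y+2jv}\rangle$ is invariant under $y\mapsto y+2jv$. Its telescoping sums are bounded, so it vanishes. This contradicts Step 1.

*Step 3: $\mathcal N$ contains no cylinder.* Fix $z$ as in Step 2, such that all cylinders containing $z$ have positive probability. None of them lies in $\mathcal N$. Suppose that some cylinder $P$ lies in $\mathcal N$. It contains a configuration $z'$ that differs from $z$ at finitely many sites.

Let $x$ be any site, $a=z'_x$ and $b\ne a$. Refining $P$, we may assume that its support $X$ contains $x$. By Step 2 there is a polynomial $\phi$ in the sums (5.11) with $\phi_x(z')=1$ and $\phi_y(z')=0$ for $y\in X\setminus\{x\}$.

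By (5.9), $\mathcal N$ is invariant under $\delta_{\phi e_{ab}}$. Being a left ideal, it therefore contains $P\sum_{y\in X}(\phi e_{ab})_y$. Multiply on the left by a cylinder $P'$ of $z'$ with large support, and then by $(e_{ba})_x$. The result $(e_{ba})_xP'(e_{ab})_x\in\mathcal N$ is a cylinder containing $z'$ with its letter at $x$ changed to $b$.

Finitely many such changes lead to $z$, a contradiction.

*Step 4: conclusion.* Choose countably many of the generators $A$ and $AA_u$ that span $\mathcal B$. List them in a sequence $(B_j)$ in which each occurs infinitely often, and put $\theta_{\mathbf t}=\tau^{B_1}_{t_1}\cdots\tau^{B_k}_{t_k}$. The translates of each $B_j$ commute, so $\mathbf t\mapsto\theta_{\mathbf t}(w)$ is real analytic.

If $\omega(\theta_{\mathbf t}w)$ vanished identically for every $k$, differentiating $\theta_{\mathbf t}(w)\Omega=0$ in the GNS space of $\omega$ would give $w\in\mathcal N$. So, for $k$ large enough, this analytic function of $\mathbf t$ is non-zero for all $\omega$ outside a set of $\mu_\rho$-measure less than $\varepsilon$. By Fubini's theorem, almost every small $\mathbf t$ has the required property. ∎
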